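# Disintegration and survival of dark matter halos in Little Rip and Pseudo Rip universes with coupled dark energy

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine when Little Rip (LR) and Pseudo Rip (PR) universes with coupled dark energy actually tear dark matter halos apart. The halos are treated as Newtonian, collisionless, self-gravitating systems of arbitrary mass and shape. Under late-time monotonicity conditions, we prove that all halos disintegrate if and only if one explicit function of the Hubble rate $H$ and the coupling $Q$ tends to zero. For $H=H_0\exp(\lambda t)$ and $Q=\Gamma\rho_m$, with dark matter in free fall, this happens exactly when $\Gamma<\lambda/2$. For $Q=3\xi H\rho_m$, any $\xi>0$ lets an open set of halos survive, with no symmetry assumed. Conversely, an arbitrarily slow exponential decay of dark matter into dark energy destroys every halo in a PR universe.

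## 1 Introduction

This paper concerns the fate of bound dark matter in a universe where dark matter exchanges energy with dark energy. In the Big Rip [1] and the Little Rip [2,3] the Hubble rate diverges, and all bound structures are expected to dissolve. In the Pseudo Rip [4] it approaches a constant, and only weakly bound structures are expected to do so. Brevik, Timoshkin and Rabochaya [5] obtained two LR and two PR models from coupled fluids by solving for the parameters in the equation of state (EoS). The construction has been extended to viscous fluids [6] and to generalized entropies [7]. Conditions for avoiding a Big Rip are known for many couplings [8].

In the coupled models a rip is identified from $H(t)$ alone. The justification is the inertial force criterion [3], or the motion of a test particle around a fixed mass [9,10]. The coupling, however, changes the mass that holds a halo together. It is known to affect virial balance [11], and simulations show that it can contract or expand halos [12]. To our knowledge, the late-time fate of a self-consistent halo in a LR or PR universe has not been determined, even without coupling.

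Here we give a necessary and sufficient condition for the disintegration of all halos. It confirms the usual expectation when $Q=0$, and shows that $H(t)$ alone does not decide the question when $Q\ne0$. We then apply it to the expansion laws of Ref. [5].

## 2 Halos with interaction between dark energy and dark matter

### 2.1 Background and equation of state

For cold dark matter in a spatially flat universe the background equations read

$$\dot\rho+3H(\rho+p)=-Q,\qquad \dot\rho_m+3H\rho_m=Q,\qquad 3H^2=8\pi G(\rho+\rho_m). \tag{1}$$

They hold for $0\le t<t_\infty\le\infty$, with $a(0)=1$ and $a\to\infty$. We introduce the transfer rate and the mass growth factor,

$$\Gamma=\frac{Q}{\rho_m},\qquad \mu=\exp\int_0^t\Gamma\,dt',\qquad \rho_m=\frac{\rho_m(0)\,\mu}{a^3}. \tag{2}$$

As in Ref. [5], the dark energy obeys $p=w(t)\rho+\Lambda(t)$. Any smooth functions $H$, $\Gamma$ and $w$ then solve (1), provided that

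$$\rho=\frac{3H^2}{8\pi G}-\rho_m,\qquad \Lambda=w\rho_m-\frac{2\dot H+3(1+w)H^2}{8\pi G}. \tag{3}$$

If $\Gamma\le3H+2\dot H/H$ at late times, then $\rho_m/H^2$ is bounded, and $\rho$ is positive for sufficiently small $\rho_m(0)$. We may therefore prescribe $H$ and $\Gamma$ independently.

### 2.2 Motion of a halo

We take an isolated halo on this background, treat the dark energy as unclustered, and share the transferred energy among the particles in proportion to their mass. The comoving position $x$ of a particle obeys the standard equation [13,14]

$$\ddot x+(2H+\nu\Gamma)\dot x=-\frac{G\mu}{a^3}\nabla U,\qquad U(x)=-\int\frac{n(x')\,dx'}{|x-x'|}. \tag{4}$$

Here $\mu n/a^3$ is the physical density of the halo. The value $\nu=0$ describes dark matter in free fall. The value $\nu=1$ describes particles of varying mass. In that case $G$ in (4) includes the fifth force, and we assume it to be constant and positive.

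Define a new time by $ds=dt/(a^2\mu^\nu)$, as in Ref. [15], and put $v=dx/ds$. The phase-space density $f$ then satisfies the Vlasov–Poisson system

$$\partial_sf+v\cdot\nabla_xf-Gg\,\nabla U\cdot\nabla_vf=0,\qquad n=\int f\,dv,\qquad g=a\mu^{1+2\nu}. \tag{5}$$

By a *halo* we mean any nonzero solution $f\ge0$ with $C^1$ initial data of compact support. Its mass parameter $M=\iint f$ and its maximum $F=\sup f$ are conserved. They define a frequency

$$\omega=G^2MF. \tag{6}$$

We assume that the remaining time $\sigma$ is finite, and define

$$\sigma(t)=\int_t^{t_\infty}\frac{dt'}{a^2\mu^\nu},\qquad T(t)=\sigma g^2. \tag{7}$$

Suppose that $t_\infty=\infty$, $D\equiv2H+\nu\Gamma>0$ and $\dot D/D^2\to0$. Then l'Hôpital's rule gives $\sigma\simeq1/(a^2\mu^\nu D)$, so that

$$T\simeq\frac{\mu^{2+3\nu}}{D},\qquad \frac{\dot T}{T}=(2+3\nu)\Gamma+o(D). \tag{8}$$

We shall use the quantities

$$K=\frac12\iint|v|^2f,\qquad W=\frac12\iint\frac{n(x)n(x')}{|x-x'|},\qquad P=\max_{\operatorname{supp}f}|v|.$$

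A halo *disintegrates* if $n$ stays bounded and, for almost every pair of particles, the physical distance divided by $a$ has a positive limit. The halo has then joined the Hubble flow.

A halo *survives* if $\sigma^{1/2}W$ stays above a positive constant. Since $W\le CM^{5/3}(\sup n)^{1/3}$, we then have $\sup n\ge c\,\sigma^{-3/2}\to\infty$. When (8) applies, the peak physical density stays above a fixed multiple of $T^{1/2}D^2$.

Our main result follows from Theorems 1 and 2 below.

**Criterion.** *Let $g$ and $T$ be monotone at late times, and let $T_\infty=\lim T$.*

* *If $T_\infty=0$, every halo disintegrates.*
* *If $0<T_\infty<\infty$, every halo with $\omega T_\infty<c_0$ disintegrates, while for every $\omega>C_0/T_\infty$ there are surviving halos. Here $c_0$ and $C_0$ are absolute positive constants.*
* *If $T_\infty=\infty$, there are surviving halos for every $\omega$.*

## 3 Disintegration and survival

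In this section we use units with $G=M=F=1$, so that $\omega=1$. The letters $C$ and $c$ denote positive absolute constants unless stated otherwise, and $m(A)=\int_An\,dx$.

We need the standard inequalities $\|n\|_{5/3}\le CK^{3/5}$ and $|\nabla U|\le C\|n\|_\infty^{2/3}$ [16]. By Hölder's inequality, the potential generated by a set $A$ is at most $C\|n\|_{5/3}\delta^{1/5}+m(A)/\delta$ for every $\delta>0$. Optimizing in $\delta$ gives

$$\int_A\frac{n(x')\,dx'}{|x-x'|}\le C\,m(A)^{1/6}K^{1/2},\qquad W\le CK^{1/2}. \tag{9}$$

Pairs at distance greater than $1/W$ contribute at most $W/2$ to $W$. It follows from (9) that

$$\text{some ball of radius }1/W\text{ contains mass at least }c\,W^6/K^3. \tag{10}$$

The energy $E=K-gW$ satisfies the Layzer–Irvine equation and, by (9), controls $K$:

$$\frac{dE}{ds}=-\frac{dg}{ds}\,W,\qquad K\le2E+Cg^2. \tag{11}$$

Finally, for every $\ell>0$ the system (5) is invariant under

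$$s\to s/\ell,\quad x\to\ell^{-1/2}x,\quad v\to\ell^{1/2}v,\quad g\to\ell^{1/2}g. \tag{12}$$

This transformation preserves $M$ and $F$, and multiplies $K$ by $\ell$.

### 3.1 Disintegration

We begin with a bound on the velocities. Its proof adapts the phase-space splitting of Pfaffelmoser, Schaeffer and Horst [17–19].

**Lemma 1.** *There is $\eta_0>0$ with the following property. If $g\le\eta\le\eta_0$ and $K\le1$ on an interval of length at most 1, then on that interval*

$$P\le P_0+C\eta\ln(3+P_0),$$

*where $P_0$ is the initial value of $P$.*

*Proof.* Divide the interval into $L=\lceil\ln(3+P_0)\rceil$ equal windows. We show, window by window, that the impulse $\int g|\nabla U|\,ds$ received by any particle in one window is at most $C\eta$.

Let $I$ be the longest initial part of the current window on which all impulses are at most 1. On $I$ we have $P\le P_0+L$. For a fixed trajectory $(X_*,V_*)$,

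$$\int_I|\nabla U(X_*)|\,ds\le\int_I\iint\frac{f\,dx\,dv}{|x-X_*|^2}\,ds. \tag{13}$$

Put $\delta(v)=|v|^{-2}|v-V_*|^{-1}$, and split the domain into three parts.

(a) Where $\min(|v|,|v-V_*|)\le8$, the spatial density is at most $C$. The contribution to (13) is at most $C$.

(b) Outside (a), consider the region $|x-X_*|\le\delta(v)$. The $x$ integral is at most $4\pi\delta(v)\le4\pi(|v|^{-3}+|v-V_*|^{-3})$. The contribution is therefore at most $C|I|\ln(2+P_0+L)\le C$.

(c) We integrate the remainder along trajectories $(X,V)$, using Liouville's theorem. Let $v_1$ and $u$ be the values of $V$ and $V-V_*$ at the start of $I$. A trajectory that meets this region has $|v_1|\ge7$ and $|u|\ge6$. Throughout $I$ it thus satisfies $\delta(V)\ge\delta_0\equiv1/(8|v_1|^2|u|)$. The component $z$ of $X-X_*$ along $u$ increases at a rate of at least $|u|/2$. The time integral along the trajectory is at most

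$$\frac2{|u|}\int_{-\infty}^{\infty}\min(\delta_0^{-2},z^{-2})\,dz=64|v_1|^2.$$

The contribution to (13) is at most $128K\le128$.

All impulses on $I$ are therefore at most $C\eta$. If $C\eta_0<1$, continuity shows that $I$ is the whole window. Summing over the windows proves the lemma. ∎

A local classical solution is unique and continues as long as $P$ is bounded [16]. The proof of this fact is unaffected by the smooth factor $g(s)$. Equations (9) and (11) bound $K$ on compact intervals, and Lemma 1, rescaled by (12), then bounds $P$. Every halo thus exists for all $0\le t<t_\infty$, at whichever time its data are given. For global existence in a related cosmological setting, see Ref. [20].

**Theorem 1.** *There is an absolute constant $c_0>0$ such that, if $g$ is monotone at late times, every halo with $\omega\limsup T<c_0$ disintegrates.*

*Proof.* Put $\eta=c_0^{1/2}$, so that $g\le\eta\sigma^{-1/2}$ at late times. If $g$ increases, $E$ decreases. If $g$ decreases, its total variation is finite, and (9), (11) and Gronwall's inequality bound $E$ from above. In both cases $K\le B+Cg^2$, with a constant $B$ depending on the halo.

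Let $J_j$ be the interval on which $2^{-j-1}\le\sigma\le2^{-j}$. Its length is $\ell_j=2^{-j-1}$. For small $c_0$ and large $j$ we have, on $J_j$,

$$\ell_jg^2\le\eta^2,\qquad \ell_jK\le\ell_jB+Cc_0\le1.$$

Lemma 1 therefore applies after the rescaling (12). If $\Pi_j$ denotes $\ell_j^{1/2}P$ at the start of $J_j$, then for small $\eta$

$$\Pi_{j+1}\le2^{-1/2}\left[\Pi_j+C\eta\ln(3+\Pi_j)\right]\le\tfrac34\Pi_j+C\eta. \tag{14}$$

However large the initial velocities may be, we eventually have $\sigma^{1/2}P\le C\eta$.

Since $n\le4\pi P^3/3$, we have $|\nabla U|\le CP^2$. Starting from a late time $s_1$,

$$P(s)\le P(s_1)+C\int_{s_1}^sgP^2\,ds'\le P(s_1)+C\eta^2\int_{s_1}^s\frac P\sigma\,ds'. \tag{15}$$

We fix $c_0$ so that the last coefficient is at most $1/8$. Gronwall's inequality gives $P=O(\sigma^{-1/8})$. Thus $gP^2=O(\sigma^{-3/4})$ is integrable, and the first inequality in (15) shows that $P$ is bounded. So is $n$.

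The range of $s$ is finite, so every comoving position converges. The limiting mass distribution has a bounded density and hence no atoms. Almost every pair of particles therefore has distinct limits. ∎

### 3.2 Survival: first variant

We now show that the condition on $T$ is sharp. Fix a spherically symmetric profile $f_*$, even in $v$, with $M=F=1$ and $W-K=b_*>0$. Such profiles exist: replacing a profile $f(x,v)$ by $f(\alpha x,v/\alpha)$ multiplies $K$ by $\alpha^2$ and $W$ by $\alpha$.

**Theorem 2.** *Let $g$ and $T$ be monotone at late times. There is $C_0$, depending only on $f_*$, with the following property. If $\omega T_\infty>C_0$ and $t_0$ is late enough, the halo with data $f_*(g_0x,v/g_0)$ at $t_0$ survives, where $g_0=g(t_0)$. If $T_\infty<\infty$, then at every later time a fixed fraction of its particles lies in a ball of physical radius $O(\mu^{-1-2\nu})$.*

*Proof.* We use a time-dependent rescaling (cf. Ref. [21]), followed by a monotonicity argument of the kind used for Emden–Fowler equations [22]. Put

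$$y=\sigma^{-1/2}x,\qquad \tau=-\ln\sigma,\qquad k=T^{1/2}.$$

With a prime denoting $d/d\tau$, the equation of motion becomes

$$y''=\frac y4-k\,\frac{\tilde m\,y}{r^3},\qquad r=|y|, \tag{16}$$

where $\tilde m\le1$ is the mass inside the radius $r$. Define

$$h=\tfrac12|y'|^2-\tfrac18r^2,\qquad \mathcal H=\iint hf,\qquad \tilde W=\sigma^{1/2}W,\qquad \mathcal E=\mathcal H-k\tilde W.$$

Then $\mathcal E'=-k'\tilde W$. Moreover $\mathcal E=\sigma E+\frac12\iint x\cdot v\,f$, so that initially $\mathcal E=-b_*k_0^2$, where $k_0=k(\tau_0)$. By choosing $C_0$ large we make $k_0$ as large as needed.

Fix a time $\tau$. Let $\bar k$ be the maximum of $k$ on $[\tau_0,\tau]$, and put $R=(4\bar k)^{1/3}$. Initially all particles have $r=O(1/k_0)$, so they start inside $R$.

A particle with $r\le R$ at time $\tau$ has $h\ge-R^2/8$. For any other particle, consider the last time at which $r=R$. At that time $r'\ge0$, and afterwards $r''\ge r/4-\bar k/r^2>0$. The radius has thus increased ever since, and

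$$h'=-k\tilde m\,r'/r^2\ge-\bar k\,r'/r^2.$$

Consequently $h\ge-R^2/8-\bar k/R=-3R^2/8$ for every particle, and

$$\mathcal H\ge-\bar k^{2/3}. \tag{17}$$

Suppose first that $k$ is nondecreasing. The quantity $Z=-\mathcal E/k$ obeys $Z'=k'\mathcal H/k^2\ge-k'k^{-4/3}$. Hence

$$\tilde W=Z+\mathcal H/k\ge b_*k_0-4k_0^{-1/3}\ge b_*k_0/2.$$

Suppose next that $k$ decreases to $k_\infty>0$. Then $g=k\sigma^{-1/2}\to\infty$, so $g$ is nondecreasing and $E$ stays negative. Equations (9) and (11) give $\tilde W\le Ck\le Ck_0$. Integrating $\mathcal E'$ and using (17), we find

$$k\tilde W=\mathcal H-\mathcal E\ge b_*k_0^2-k_0^{2/3}-Ck_0(k_0-k_\infty)\ge b_*k_0^2/2,$$

provided $t_0$ is so late that $1-k_\infty/k_0$ is small.

In both cases $\tilde W\ge b_*k_0/2$, and the halo survives. If $k$ is bounded, then $W/g=\tilde W/k$ is bounded below, while $K\le Cg^2$. The last assertion follows from (10), since $a/g=\mu^{-1-2\nu}$. ∎

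### 3.3 Survival: second variant

When the coupling is sufficiently far above the threshold, no symmetry is needed. We first prove a lower virial bound which allows the halo to fragment and to lose particles. The moment of inertia is replaced by a penalized $k$-means cost [23], which plays the role of Graf's cluster function in many-body scattering [24].

**Lemma 2.** *If $g\le2$ and $K\le B$ on an interval $J$ of length $\ell$, then*

$$\int_J(2K-gW)\,ds\ge-C(1+\ell)^{8/9}, \tag{18}$$

*where $C$ depends only on $B$.*

*Proof.* Constants in this proof may depend on $B$. Let $R\ge2$ and $r=R^{5/8}$. For centres $z_1,\dots,z_N$, with $N\ge0$, put

$$q_0=\tfrac12R^2,\qquad q_i=\tfrac12|x-z_i|^2,\qquad \varphi=\min_{0\le i\le N}q_i,$$

and define

$$\Phi(s)=\min_{N,\,z_i}\left[\int\varphi\,n\,dx+\tfrac12r^2N\right]. \tag{19}$$

Only $N\le R^2/r^2$ and centres within distance $R$ of the support matter, so the minimum is attained. Since $|\nabla\varphi|\le R$, the function $\Phi$ is Lipschitz with constant $CR$.

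Fix a time $s_*$ and a minimizer. The cells $A_i=\{\varphi=q_i\}$ cover space and overlap only in null sets. They have three properties.

(a) *The centres are at least $r$ apart.* By minimality, each $z_j$ is the centre of mass of $A_j$. Deleting $z_j$ and assigning its cell to $z_i$ saves $r^2/2$ and costs at most $|z_i-z_j|^2/2$.

(b) *In any ball of radius $R/2$, the mass of $A_0$ is at most $4r^2/(3R^2)$.* Adding the centre of the ball costs $r^2/2$ and saves at least $3R^2/8$ per unit of this mass.

(c) *The set $L_d$ of points within distance $d$ of another cell has mass at most $48d/r$.* We may assume $d\le r/48$. Let $x\in A_j$ lie within distance $d$ of $A_i$. The function $\psi=q_i-q_j$ vanishes at a point $z$ with $|x-z|\le d$. There $\gamma=|\nabla\psi(z)|$ equals $|z_i-z_j|$ or $R$, so $\gamma\ge r$. The Hessian of $\psi$ has norm at most 1.

Among the six vectors $u$ of length $4d$ along the coordinate axes, one has $u\cdot\nabla\psi(z)\le-2.3\,d\gamma$. For this vector,

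$$\psi(x+u)\le-1.3\,d\gamma+12.5\,d^2\le-dr.$$

We bound $\varphi(x+u)$ by $q_i(x+u)$ for this vector, and by $q_j(x+u)$ in all other cases. This gives, for every $x$,

$$\sum_u[\varphi(x+u)-\varphi(x)]\le48d^2-dr\,\mathbf 1_{L_d}(x).$$

The integral of the left side against $n$ is nonnegative, because translating all centres cannot lower (19). This proves (c).

Now keep the centres fixed, and let each particle retain the index of its cell at $s_*$. The resulting cost $\Psi(s)$ is of class $C^2$, satisfies $\Psi\ge\Phi$, and equals $\Phi$ at $s_*$. Let $Y=x-z_i$ on $A_i$ for $i\ge1$, and $Y=0$ on $A_0$. Then

$$\frac{d^2\Psi}{ds^2}(s_*)\le2K-g\int n\,Y\cdot\nabla U\,dx. \tag{20}$$

Symmetrizing the last integral, we obtain

$$W-\int n\,Y\cdot\nabla U\,dx=\frac12\iint n(x)n(x')\left[\frac1{|x-x'|}-\frac{(Y(x)-Y(x'))\cdot(x-x')}{|x-x'|^3}\right]. \tag{21}$$

The bracket vanishes when both points lie in the same cell $A_i$ with $i\ge1$. By (b) and (9), pairs in $A_0$ contribute at most $C(r/R)^{1/3}+C/R$. Pairs in different cells at distance greater than $r$ contribute at most $CR/r^2$.

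It remains to treat pairs in different cells with $d/2<|x-x'|\le d$, where $d=r,r/2,r/4,\dots$. Both points lie in $L_d$, and the bracket is at most $10R/d^2$. A ball of radius $d$ has mass at most $Cd^{6/5}$, by Hölder's inequality. By (c), these pairs contribute at most

$$C\sum_d\frac R{d^2}\,\frac dr\,\min\left(\frac dr,\,d^{6/5}\right)\le\frac{CR}{r^2}(1+\ln r).$$

Altogether, (21) is at most $CR^{-1/8}$.

At every time, $\Phi$ is thus touched from above by a function whose second derivative there is at most $\chi=2K-gW+CR^{-1/8}$. Since $\chi$ is continuous, $\Phi$ minus a second primitive of $\chi$ is concave. The Lipschitz bound on $\Phi$ now gives $\int_J\chi\,ds\ge-CR$. Taking $R=2(1+\ell)^{8/9}$ proves (18). ∎

To state the result, we introduce

$$\beta=\frac1{g^3}\frac{dg}{ds}=\frac{H+(1+2\nu)\Gamma}{\mu^{2+3\nu}},\qquad \varepsilon=\beta(t_0)^{1/9}+\int_{t_0}^{t_\infty}\beta^{1/9}\,d\ln g. \tag{22}$$

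**Theorem 3.** *Suppose that $g\to\infty$, that $\beta$ is positive and nonincreasing for $t\ge t_0$, and that $\varepsilon<\infty$. There is an absolute constant $C_1$ such that every halo with*

$$b_0\equiv-\frac{E(t_0)}{g(t_0)^2}>C_1\varepsilon \tag{23}$$

*survives. At every $t\ge t_0$, a fraction at least $c\,b_0^6$ of its particles lies in a ball of physical radius $2\mu^{-1-2\nu}/b_0$.*

*Proof.* By (11), $E$ stays negative, $K\le Cg^2$, and $b=-E/g^2\le C$. For large $C_1$, condition (23) therefore implies $\beta\le1$. Differentiation gives

$$\frac{db}{ds}=\beta\,(2K-gW). \tag{24}$$

Divide the future into intervals $I_j$, $j\ge0$, on each of which $g/\beta$ doubles. Let $g_j$ and $\beta_j$ be the values at the start of $I_j$. On $I_j$ we have $g_j\le g\le2g_j$ and $\beta\ge\beta_j/2$. Since $\int_{I_j}\beta g^2\,ds\le\ln2$, it follows that $g_j^2|I_j|\le2/\beta_j$.

We apply (12) with $\ell=g_j^{-2}$, which leaves the integral in (18) unchanged. Lemma 2 bounds this integral below by $-C\beta_j^{-8/9}$ on every subinterval of $I_j$. By (24) and the second mean value theorem, $b$ falls by at most $C\beta_j^{1/9}$ within $I_j$. As $\beta\ge\beta_j$ on $I_{j-1}$,

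$$\sum_j\beta_j^{1/9}\le\beta_0^{1/9}+\frac1{\ln2}\int\beta^{1/9}\,d\ln\frac g\beta\le C\varepsilon.$$

For large $C_1$ we conclude that $b\ge b_0/2$, and hence $W\ge b_0g/2$, at all later times. The statement about the ball follows from (10).

Finally, $d(g^{-2})/ds\ge-2\beta_0$ and $g^{-2}\to0$ imply $T\ge1/(2\beta_0)$. Thus $\sigma^{1/2}W$ is bounded below. ∎

Condition (23) defines an open set of data. This set is nonempty for late $t_0$, because $\varepsilon\to0$ as $t_0\to t_\infty$. The contraction law agrees with the adiabatic law for a single Kepler orbit, which for $\nu=0$ is due to Jeans [25].

## 4 Little Rip models

We now restore ordinary units.

### 4.1 Little Rip model: first variant

Take the first expansion law of Ref. [5], with a constant transfer rate:

$$H=H_0\exp(\lambda t),\qquad Q=\Gamma\rho_m. \tag{25}$$

Here $g$ increases at late times. The substitution $z=2[H(t')-H(t)]/\lambda$ in (7) gives

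$$T=\frac{\exp\{[(2+3\nu)\Gamma-\lambda]t\}}{2H_0}\int_0^\infty e^{-z}\left(1+\frac{\lambda z}{2H}\right)^{-1-\nu\Gamma/\lambda}dz. \tag{26}$$

The integral tends to 1, and it increases with $t$ when $\Gamma\ge0$. Hence **all halos disintegrate if and only if**

$$\Gamma<\Gamma_c=\frac{\lambda}{2+3\nu}. \tag{27}$$

At $\Gamma=\Gamma_c$ we have $T_\infty=1/(2H_0)$. The LR universe then acts on halos as a Pseudo Rip does: those with small $\omega$ are destroyed, while some with large $\omega$ survive. For $\Gamma>\Gamma_c$ there are survivors for every $\omega$. For $\Gamma>10\Gamma_c$ the integral in (22) converges, and Theorem 3 applies as well.

The uncoupled fit quoted in Ref. [3] has $\lambda$ between about $0.03H_0$ and $0.12H_0$. For such values $\Gamma_c$ is at most about six per cent of the present Hubble rate.

### 4.2 Little Rip model: second variant

Now let $H\to\infty$ be any LR law with $\dot H/H^2\to0$. This includes the law in (25), and the second law of Ref. [5], $H=H_0\exp(C\exp(\lambda t))$. For the latter, (8) shows that $T\to0$ for every constant $\Gamma$, so that no constant rate saves any halo.

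The outcome changes if

$$\Gamma/H\to3\xi>0,\qquad \dot\Gamma/H^2\to0. \tag{28}$$

Then $\ln H=o(\ln a)$, and

$$T=a^{3\xi(2+3\nu)+o(1)},\qquad \dot\beta/\beta=-[3\xi(2+3\nu)+o(1)]H. \tag{29}$$

Thus $\beta$ decreases like a power of $g$, and Theorem 3 applies. In particular, for $Q=3\xi H\rho_m$ an open set of halos survives for every $\xi>0$, however small. For $\xi=0$ we have $T\simeq1/(2H)\to0$, and every halo disintegrates.

The two LR couplings of Ref. [5] are $Q=Q_1t+Q_2$ and $Q=Q_0(H/H_0)\exp(\lambda t)$, for the first and second law respectively. With positive constants, both satisfy $\dot Q/(HQ)\to0$. For cold dark matter, (1) and l'Hôpital's rule then give $\rho_m\simeq Q/(3H)$. Together with $\dot\Gamma=\Gamma(\dot Q/Q-\Gamma+3H)$, this yields (28) with $\xi=1$. With cold dark matter, therefore, neither of these LR models destroys all halos.

## 5 Pseudo Rip model

Both PR laws of Ref. [5] have the form

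$$H=H_\infty-H_1\exp(-\lambda t),\qquad 0<H_1<H_\infty. \tag{30}$$

**First example.** Let $Q=0$. Then

$$T=\int_0^\infty\exp\left(-2\int_t^{t+u}H\,dt'\right)du$$

decreases to $1/(2H_\infty)$. Whatever its shape, a halo disintegrates if

$$G^2MF<2c_0H_\infty. \tag{31}$$

For $G^2MF>2C_0H_\infty$ there are halos which keep a fixed mass within a fixed physical radius forever. The threshold is thus determined up to an absolute factor. It is a phase-space bound of the Tremaine–Gunn type [26].

**Second example.** Let $Q=\Gamma\rho_m$ with constant $\Gamma$ and $2H_\infty+\nu\Gamma>0$. The rate $\dot g/g=H+(1+2\nu)\Gamma$ eventually has one sign. Equation (8) gives

$$T\simeq\frac{\exp[(2+3\nu)\Gamma t]}{2H_\infty+\nu\Gamma}. \tag{32}$$

For any $\Gamma<0$ every halo disintegrates, although the curvature stays bounded. The same holds for exact de Sitter expansion. For $\Gamma>0$ the function $\beta$ eventually decreases exponentially, and Theorem 3 gives an open set of survivors.

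## 6 Conclusion

We have shown that in coupled models the fate of dark matter halos is decided by $T$, which for slowly varying rates behaves as $\mu^{2+3\nu}/(2H+\nu\Gamma)$. A single LR expansion law can destroy every halo or spare halos of every $\omega$, according to the coupling. The same is true of a PR law. This differs from the mechanism of Ref. [3], where the coupling removes the rip by changing $H(t)$.

The results are theorems about the Newtonian system (5), for cold dark matter without baryons. They do not cover the nonzero dark matter pressures used in Ref. [5]. Survival up to the exact threshold is proved for spherical halos, and survival without symmetry under the stronger hypotheses of Theorem 3.

When $\mu$ is unbounded, as it must be for survival in the LR models above, the Newtonian description eventually fails. In Theorem 3, for instance, (9) shows that the peculiar velocities grow like $\mu^{1+\nu}$. Until they become relativistic, the core contracts instead of being torn apart. Whether it finally forms a black hole is not settled here.

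Other studies have approached nearby questions. Simpson, Bolejko and Walters [27] discuss how inhomogeneities can oppose a Big Rip. Fajman and Urban [28] treat the repulsive Vlasov–Poisson system near equilibrium on expanding backgrounds.
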